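\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\mH}{{\mathbb H}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\Met}{\mathcal{MET}}
\newcommand{\Tn}{{\mathcal T}^{<0}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Sect}{\mathrm{Sect}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\KO}{\widetilde{KO}{}}

\begin{document}

\title[Teichm\"uller spaces with no trivial homotopy group]{Teichm\"uller space of negatively curved metrics on Gromov--Thurston manifolds can have all its homotopy groups non-trivial}
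\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge6$ we find a closed negatively curved $n$-manifold $M$, not homotopy equivalent to a closed locally symmetric space, such that $\pi_k(\Tn(M))\ne0$ for all $k\ge1$ at once. Here $\Tn(M)$ is the Teichm\"uller space of negatively curved metrics, and $M$ is a Gromov--Thurston branched cover. For $n=5$ we obtain the same conclusion for $1\le k\le 11$. We also show that $\Tn(M)$ is not contractible for any closed orientable negatively curved manifold of dimension $n\ge5$ whose injectivity radius at one point is large in terms of $n$ and the pinching.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected smooth manifold of dimension $n$, and put $d=n-1$. The following notation is used throughout.

\begin{itemize}
\item $\Met^{<0}(M)$ is the space of Riemannian metrics on $M$ with sectional curvature $\sec<0$, in the smooth topology.
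\item $\Diff_0(M)$ is the group of diffeomorphisms of $M$ homotopic to the identity.
\item $\Tn(M)=\Met^{<0}(M)/(\mR^+\times\Diff_0(M))$ is the Teichm\"uller space of negatively curved metrics; the action is by scaling and push-forward. Its homotopy groups are based at the metric with which $M$ is given.
\item $\Top(d)$ is the group of homeomorphisms of $\mR^d$, and $\Top/O$ is the direct limit of the spaces $\Top(d)/O(d)$.
\item $S_pM$ is the unit sphere in $T_pM$, and $SM$ is the unit sphere bundle.
\end{itemize}

Farrell and Ontaneda \cite{FO1} discovered that $\Tn(M)$ need not be contractible. Given $k_0$, they found real hyperbolic manifolds of any sufficiently large dimension $n$ with $\pi_k(\Tn(M))\neq0$ for $1\le k\le k_0$ and $n+k\equiv3 \bmod 4$. In \cite{FO2} they treated $k=0$ for $n\ge10$, $k=1$ for $n\ge12$, and $k=2p-4$ for odd primes $p$ and large $n$. Bustamante, Farrell and Jiang \cite{BFJ} found elements of infinite order in certain degrees $k>n$, again for real hyperbolic manifolds of large dimension. Outside the real hyperbolic case, Sorcar \cite{So} proved that $\pi_1(\Tn(M))\ne0$ for some Gromov--Thurston manifolds in each dimension $n=6,10,14,\dots$, and Farrell and Sorcar \cite{FS} gave complex hyperbolic examples. For any one manifold, these results concern finitely many degrees.

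Our main result removes the congruence on $n$ from Sorcar's theorem and replaces $\pi_1$ by all the homotopy groups.

\begin{thm}\label{main}
For every $n\ge5$ there are Gromov--Thurston manifolds $M^n$, of arbitrarily large branching degree $s$, which are not homotopy equivalent to any closed locally symmetric space and have the following properties.
\begin{enumerate}[(i)]
\item If $n\ge6$, then $\pi_k(\Tn(M))\ne0$ for every $k\ge1$.
\item If $n\ge8$, none of these groups is generated by fewer than $s$ elements.
\item If $n=5$, then $\pi_k(\Tn(M))$ has an element of infinite order for $1\le k\le11$.
\end{enumerate}
\end{thm}

The method does not need the metric to be locally symmetric anywhere, and it also gives:

\begin{thm}\label{general}
Given $n\ge5$ and $b\ge1$ there is a number $R(n,b)$ with the following property. Let $M^n$ be closed and orientable, with $-b^2\le\sec\le-1$ and with injectivity radius at least $R(n,b)$ at some point.
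\begin{enumerate}[(i)]
\item For some $1\le k\le 2n-9$, the group $\pi_k(\Tn(M))$ has an element of infinite order.
\item If $n\ge6$ and $M$ is spin, then $\pi_k(\Tn(M))\neq0$ for all $k\ge1$ with $n+k\equiv1,2\bmod8$.
\end{enumerate}
\end{thm}

Thus every closed negatively curved manifold of dimension at least $5$ with residually finite fundamental group has a finite cover whose Teichm\"uller space is not contractible. This includes the quaternionic and Cayley hyperbolic manifolds.

{\it Remark.} Gromov--Thurston manifolds exist for all $n\ge4$, and one would like Theorem \ref{main}(i) in this whole range. We do not settle $n=5$ with $k\ge12$, or $n=4$. In dimension $4$ our invariant vanishes, since $\Top(3)/O(3)$ is contractible \cite{Ha}. We also do not know whether Theorem \ref{general} needs its hypothesis on the injectivity radius.

\medskip
{\bf Idea of proof:} We cut $M$ along a convex hypersurface $N$ and reglue by a family of diffeomorphisms of $N$ indexed by a finite complex $X$. If $N$ has a wide collar, negative curvature can be restored, which gives a map $X\to\Tn(M)$. Regluing of this kind is due to Farrell and Jones \cite{FJ} for spheres and to Ontaneda \cite{On} for totally geodesic hypersurfaces. As in \cite{BFJ}, the diffeomorphisms come from smoothing theory.

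To detect the family we use the sphere at infinity, which is used in a different way in \cite{FO2}. Each point of the universal cover puts a round metric on that sphere. This maps $\Tn(M)$ to the sections of a bundle over $M$ with fibre $\Top(d)/O(d)$. Restricting sections to a suitable $j$-dimensional submanifold lets us turn a class in $\pi_m(\Top(d)/O(d))$ into a non-zero class in $\pi_{m-j}(\Tn(M))$. Adams periodicity provides one finite complex which carries such classes in all degrees $m\ge9$ with $m\equiv1,2,3\bmod 8$. Six consecutive values of $j$ then cover all residues of $k=m-j$.

\section{Gromov-Thurston Manifolds}

From now on $n\ge5$. Let $M_1$ be a closed oriented hyperbolic $n$-manifold. Let $W\subset M_1$ be a compact connected oriented totally geodesic hypersurface with non-empty totally geodesic boundary $V$. Gluing cyclically $s$ copies of $M_1$ cut open along $W$ gives a cover $M_s\to M_1$ branched along $V$. These are the manifolds of Gromov and Thurston \cite{GT}. We recall the proofs of the facts we need, because the curvature bound has to be independent of $s$ and $M_1$.

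\begin{prop}\label{gt}
Let $s\ge2$.
\begin{enumerate}[(i)]
\item $M_s$ has a metric with $\sec\le-1/4$ which is pulled back from $M_1$ outside an arbitrarily small neighborhood of $V$.
\item If $M_1$ is stably parallelizable, so is $M_s$.
\item For all but finitely many $s$, $M_s$ is not homotopy equivalent to a closed locally symmetric space.
\end{enumerate}
\end{prop}

\begin{proof}
(i) On a tube of small radius $\rho<1$ about $V$, consider the metric $dr^2+\psi(r)^2d\theta^2+\cosh^2(r)g_V$, where $\psi=\sinh$ near $0$ and $\psi=s\sinh$ near $\rho$. Its curvature operator has eigenvalues $-1$, $-\psi''/\psi$ and $-\psi'\tanh(r)/\psi$. It is enough to arrange $\psi''\ge\psi/4$, since convexity then gives $\psi'/\psi\ge1/r$.

Take a smooth non-constant function $\kappa:[0,\rho]\to[1/2,1]$ equal to $1$ near $\rho$, and solve $w''=\kappa w$ with $w=\sinh$ near $\rho$. By Sturm comparison $w$ has a zero $r_0>0$, and $w/\sinh$ increases from $0$ to $1$ on $[r_0,\rho]$. We get $\psi$ by rounding the single convex corner of $\max(\sinh,sw)$.

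(ii) Choose a smooth $f:M_1\to\mC$ with regular zero set $V$ and with $\arg f$ dual to $W$. Then $M_s$ is diffeomorphic to the regular level set $\{z^s-f(p)=0\}$ in $M_1\times\mC$.

(iii) Such a locally symmetric space $M_s'$ would have rank one, and there are finitely many choices for its universal cover. The lifts of the $\mZ/s$-action on $M_s$ form a group containing $\pi_1M_s$ with index $s$ and trivial centralizer. By Mostow rigidity this group is a cocompact lattice of covolume $\mathrm{vol}(M_s')/s$, and it has an element of order $s$. Lifting a triangulation of $(M_1,V)$ shows that the simplicial volume of $M_s$ is $O(s)$, so the covolumes are bounded. By Wang's theorem \cite{Wang} only finitely many lattices occur up to conjugacy. Each has torsion of bounded order, so $s$ is bounded.
\end{proof}

Our manifolds $M_1$ come from the cocompact lattice $SO_0(q;\mZ[\sqrt2])$, where $q=-\sqrt2x_0^2+x_1^2+\dots+x_n^2$. The next statement combines theorems of Sullivan \cite{Su} and of Bergeron, Haglund and Wise \cite{BHW,HW}.

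\begin{thm}
This lattice has a torsion free subgroup $\Gamma$ of finite index such that $\mH^n/\Gamma$ is stably parallelizable, and every convex cocompact subgroup of $\Gamma$ is a retract of a subgroup of finite index.
\end{thm}

For $1\le i\le n$, let $\Gamma_i\le\Gamma$ be the subgroup fixing the last $n-i$ basis vectors. It acts cocompactly on $\mH^i\subset\mH^n$ and preserves a normal frame. A retract of a residually finite group is separable. So the theorem implies:

\begin{itemize}
\item[$(*)$] If $H\le\Gamma_i$ is convex cocompact and $C\subset\mH^i/H$ is compact, then $H$ is a retract of a finite index subgroup $G\le\Gamma_i$ such that $C$ embeds in $\mH^i/G$.
\end{itemize}

We also use the following fact twice. \emph{A connected double cover of a closed connected stably parallelizable manifold of odd dimension $e\ge 3$ is parallelizable.} Indeed, the only obstruction lies in top cohomology with coefficients in $\pi_e(SO/SO(e))=\mZ/2$, and the cover kills it.

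\begin{prop}\label{N}
There is a closed hyperbolic manifold $N=\mH^d/\Lambda$, with $\Lambda\le\Gamma_d$, such that:
\begin{enumerate}[(i)]
\item $N$ is stably parallelizable, and is parallelizable if $d$ is odd;
\item there are closed connected submanifolds $Q^0\subset Q^1\subset\dots\subset Q^d=N$, each a retract of $N$ with trivial normal bundle;
\item $N$ contains a compact connected domain $W$ with non-empty totally geodesic boundary.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Q^0$ be a point of $Q^1=\mH^1/\Gamma_1$. Use $(*)$ repeatedly to embed $Q^{i-1}$ as a retract in a finite cover $Q^i$ of $\mH^i/\Gamma_i$. Being a retract, $Q^{d-1}$ does not separate $Q^d$. Replace $Q^d$ by the double cover made of two copies of $Q^d$ cut along $Q^{d-1}$. The smaller $Q^i$ lift and are still retracts. Take for $W$ one of the two copies.
\end{proof}

\begin{prop}\label{M}
Fix this $N$. For every $L$ there is a finite cover $M_1$ of $\mH^n/\Gamma$ which contains:
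\begin{enumerate}[(i)]
\item a collar $N\times[-L,L]$ with metric $dt^2+\cosh^2(t)g_N$;
\item a totally geodesic copy $N'$ of $N$, disjoint from the collar;
\item for each $1\le j\le n-1$, a closed connected stably parallelizable submanifold $P^j$, disjoint from $N'$, meeting the collar exactly in $Q^{j-1}\times[-L,L]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\gamma\in\Gamma$ so that the distance $D$ between $\mH^d$ and $\gamma\mH^d$ is large, and in particular $D>2L$. The hyperplane bisecting their common perpendicular bounds two half-spaces. The one containing $\gamma\mH^d$ projects orthogonally to a ball in $\mH^d$ whose radius tends to $0$ as $D\to\infty$. For large $D$ its closure is therefore disjoint from its other $\Lambda$-translates. The same holds for the other half-space and $\gamma\Lambda\gamma^{-1}$. By Klein's combination theorem these two groups generate a convex cocompact group $H=\Lambda*\gamma\Lambda\gamma^{-1}$, and $\mH^n/H$ contains disjoint subsets as in (i) and (ii). Apply $(*)$ to their union to get $M_1=\mH^n/G$.

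Compose $G\to H$ with the retraction $H\to\Lambda$ that kills the second factor. As $N$ is aspherical, the result is induced by a smooth map $r:M_1\to N$ which is the projection on the collar and sends a neighborhood of $N'$ to a point outside $Q^{d-1}$. We may assume $r$ is transverse to every $Q^i$. Let $P^j$ be the component of $r^{-1}(Q^{j-1})$ containing $Q^{j-1}$. Its normal bundle is trivial, so it is stably parallelizable.
\end{proof}

The manifolds in Theorem \ref{main} will be the covers $M_s$ formed with the copy of $W$ in $N'$, for some $L$ depending only on $n$ and all large $s$. Such an $M_s$ contains $s$ disjoint copies of $M_1\smallsetminus W$, each with its own collar and submanifolds $P^j$. We also put $P^n=M_s$.

\section{Proof of the theorems}

\subsection{Construction of the diffeomorphisms}

Let $N$ be a closed smooth $d$-manifold. For $y\in N$, let $\cG_y$ be the space of germs of topological charts $(\mR^d,0)\to(N,y)$, modulo $O(d)$. (Spaces of germs are understood simplicially, as usual.) These form a bundle $\cG$ over $N$, with fibre equivalent to $\Top(d)/O(d)$ by Kister's theorem \cite{Ki}. The smooth charts form a subbundle with contractible fibres. A section with values in it will be called \emph{smooth}.

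Let $\cI(N)$ be the homotopy fibre of $\Diff(N)\to\Homeo(N)$. Its points are topological isotopies $\varphi=(\varphi^\tau)_{0\le\tau\le1}$ with $\varphi^0=\mathrm{id}$ and $\varphi^1$ a diffeomorphism. Such an isotopy gives a section of $\cG$ over $N\times[0,1]$,
\[
\mathrm{sc}(\varphi)(y,\tau)=\varphi^\tau\circ\big(\text{a smooth chart at }(\varphi^\tau)^{-1}y\big),
\]
well defined up to contractible choice. We use smoothing theory in the following once looped form; see \cite[Theorem 4.2]{BL} and \cite[Essay V]{KS}.

\begin{thm}\label{smoothing}
For $d\ge5$, $\mathrm{sc}$ is a weak equivalence from $\cI(N)$ to the space of sections of $\cG$ over $N\times[0,1]$ that are smooth over $N\times\{0,1\}$. The piecewise linear analogue, with fibre $\PL(d)/O(d)$, also holds for $d=4$.
\end{thm}

We need a second model for the fibre.

\begin{defn}
For a Riemannian $n$-manifold $M$, let $\cR M$ be the bundle with fibres $\cR_pM=\Homeo(S^d,S_pM)/O(n)$. Its {\bf standard section} is given by the isometries. An orthonormal frame at $p$ identifies $\cR_pM$ with the pointed space $Z=\Homeo(S^d)/O(n)$.
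\end{defn}

Fix $\nu\in S_pM$ and a germ of diffeomorphism $e:(S_pM,\nu)\to(N,y)$. An element of $\cR_pM$ has a representative taking the north pole to $\nu$, unique up to $O(d)$. Composing its germ with $e$ gives a map
\begin{equation}\label{germ}
e_*:\cR_pM\longrightarrow\cG_y .
\end{equation}
This is a weak equivalence by Kister's theorem, since the group of homeomorphisms of $S^d$ fixing one pole is equivalent to the group fixing both. We use it to identify $Z\simeq\Top(d)/O(d)$. The map $Z\to\Top(n)/O(n)$ given by coning then becomes the usual stabilization, as one sees by taking the germ of the cone at the north pole instead of the origin.

\subsection{Construction of the metrics}\label{metrics}

\begin{defn}
A {\bf model} is a Riemannian $n$-manifold $Y$ with a function $t$, of one of two kinds.
\begin{enumerate}[(a)]
\item $Y=N\times\mR$ with metric $dt^2+\cosh^2(t)g_N$, where $N$ is closed hyperbolic. Here we put $b=1$.
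\item $Y$ is complete and simply connected with $-b^2\le\sec\le-1$, and $t$ is the distance to a point $o$. Here we put $N=S_oY$.
\end{enumerate}
A Riemannian $n$-manifold {\bf contains} $Y_L=\{|t|\le L\}$ if $Y_L$ embeds in it preserving the metric tensor.
\end{defn}

In both cases $\{t>0\}=N\times(0,\infty)$ has a metric $dt^2+g_t$. The second fundamental forms $\II=\frac12\partial_tg_t$ satisfy $\frac12g_t\le\II\le2b\,g_t$ for $t\ge1$.

\begin{lemma}\label{neck}
Let $(\phi_x)_{x\in X}$ be a compact continuous family in $\Diff(N)$. There are a number $\ell$ and a continuous family of negatively curved metrics
\[
G_x=\lambda(t)^{-2}dt^2+k_{x,t}\quad\text{on } N\times[3,\infty),
\]
equal to $dt^2+(\phi_x)_*g_t$ for $t\le4$ and to $dt^2+g_t$ for $t\ge\ell$. If $\phi_x=\mathrm{id}$, then $G_x$ is joined to $dt^2+g_t$ by a path of such metrics.
\end{lemma}

\begin{proof}
Since $g_t$ grows exponentially, there is $t_1>7$ with $g_{t_1-1}\ge(\phi_x)_*g_6$ for all $x$. Choose a smooth $\mu:[3,\infty)\to[3,6)$ with $\mu'>0$ and $\mu(t)=t$ for $t\le5$. Choose a smooth non-decreasing $\chi$ equal to $0$ for $t\le t_1-1$ and to $1$ for $t\ge t_1$. Put
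\[
k_{x,t}=(1-\chi(t))\,(\phi_x)_*g_{\mu(t)}+\chi(t)\,g_t .
\]
Then $\II=\frac12\partial_tk_{x,t}$ is positive definite.

Let $\Rm$ be the curvature tensor of $dt^2+k_{x,t}$. Every tangent plane is spanned by vectors $v$ and $\bar w=w+c\,\partial_t$, where $v\perp w$ are tangent to $N$ and $|v|=1$. For $G_x$ the levels have unit normal $\lambda\partial_t$ and second fundamental form $\lambda\II$. The Gauss, Codazzi and Riccati equations therefore give
\begin{equation}\label{curv}
\begin{split}
\Rm_{G_x}(v,\bar w,\bar w,v)={}&\Rm(v,\bar w,\bar w,v)-c^2\,\frac{\lambda'}{\lambda}\,\II(v,v)\\
&-(\lambda^2-1)\big(\II(v,v)\II(w,w)-\II(v,w)^2\big).
\end{split}
\end{equation}
For $t\notin[5,t_1]$ the first term on the right is at most $-(|w|^2+c^2)$. For $t\in[5,t_1]$, compactness gives $C,\epsilon>0$ such that it is at most $C(|w|^2+c^2)$ and $\II\ge\epsilon k_{x,t}$.

Let $\lambda$ equal $1$ on $[3,4]$ and be non-decreasing on $[3,t_1]$, growing so fast that $(\lambda^2-1)\epsilon^2>C$ and $\epsilon\lambda'/\lambda>C$ on $[5,t_1]$. After $t_1$, let it return to the constant $1$, subject to $\lambda\ge1$ and $\lambda'/\lambda\ge-1/(4b)$. This takes until a finite time $\ell$. For $t\ge t_1$ the middle term of \eqref{curv} is at most $c^2/2$. Hence \eqref{curv} is negative everywhere.

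Suppose $\phi_x=\mathrm{id}$. By \eqref{curv}, the metrics $\lambda^{-2u}dt^2+g_t$, $0\le u\le1$, are negatively curved. So are the metrics $\lambda^{-2}dt^2+(1-u)g_t+uk_{x,t}$, provided $C$ and $\epsilon$ are chosen to serve for this compact family too.
\end{proof}

Let $(X,x_0)$ be a finite connected pointed complex, and let $x\mapsto\varphi_x$ be a pointed map to $\cI(N)$. Apply the lemma with $\phi_x=\varphi_x^1$. Let $(M,g)$ be closed and negatively curved and contain $Y_L$, with $L>\ell+1$. Cut $M$ along the level $t=3$. Put the metric $G_x$ on $N\times[3,\ell]$, and glue the point $y$ of the lower side to the point $\varphi_x^1(y)$ of the upper side. This gives a smooth negatively curved manifold $M_x$. There is a homeomorphism
\[
h_x:M_x\to M,\qquad h_x(y,t)=(\varphi_x^{t-2}(y),t)\ \text{ on } N\times[2,3],
\]
equal to the identity elsewhere. It is a local isometry outside $\{2\le t\le\ell\}$. The same construction in the model gives $h_x:Y_x\to Y$.

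The $M_x$ form a smooth fibre bundle over $X$ with $M_{x_0}=M$. Transport along paths from $x_0$ gives diffeomorphisms $M\to M_x$ homotopic to $h_x^{-1}$, which can locally be chosen continuous in $x$. Pulling back the metrics gives a well defined continuous map
\[
F:X\longrightarrow\Tn(M).
\]
By the last part of the lemma, its image lies in the path component of $g$.

\subsection{Showing that the sphere at infinity remembers the gluing}

Let $g'\in\Met^{<0}(M)$. There is a unique harmonic map $u:(M,g)\to(M,g')$ homotopic to the identity, and it depends continuously on $g'$; see \cite{EL}. Let $\tilde u$ be its lift commuting with the deck transformations. The lifted metrics have the same sphere at infinity. Matching rays with the same endpoint gives a homeomorphism from the $g'$-unit sphere at $\tilde u(p)$ to the $g$-unit sphere at $p$, and hence an element of $\cR_pM$. This element does not change when $g'$ is scaled or pushed forward by an element of $\Diff_0(M)$. We get a map to the space of sections,
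\[
\Theta:\Tn(M)\longrightarrow\Sect(\cR M),
\]
which takes $g$ to the standard section. It is continuous by the stability of quasi-geodesics, as in \eqref{morse} below.

Fix a model $Y$ and an integer $1\le j\le n$. Let $U=B\times D^{j-1}$ be a codimension zero submanifold of $N$, with $B$ closed and $TN|_U$ trivial. Write $U\times[1,2]=B\times D^j$, and choose an orthonormal frame over this set with last vector $\partial_t$. Let $f:X\to\Omega^jZ$ be a pointed map from a finite connected complex. Define a section $\sigma_x$ to be $f(x)(z)$ on $B\times\{z\}$, for $z\in D^j$, and to be standard elsewhere.

\begin{prop}\label{realize}
If $n=5$, assume that $f$ lifts to $\Omega^j(\PL(4)/O(4))$. Then, for any $n\ge5$, there is a number $L$ with the following property. For every closed $(M,g)$ with $\sec\le-1/4$ that contains $Y_L$, there is a map $F$ from $X$ to the path component of $g$ in $\Tn(M)$ such that $\Theta\circ F$ is homotopic to $x\mapsto\sigma_x$.
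\end{prop}

\begin{proof}
For $p=(y,t)\in Y$ with $t\ge1$, define $e:(S_pY,\partial_t)\to(N,y)$ by following a geodesic until it reaches the level $t+1$ and taking the $N$-coordinate. This is a germ of diffeomorphism, so \eqref{germ} applies. By Theorem \ref{smoothing} there is a pointed family $\varphi_x\in\cI(N)$ such that $\mathrm{sc}(\varphi_x)$ is homotopic to $e_*\sigma_x|_{N\times[1,2]}$, with $\tau=t-1$, through families of sections smooth at both ends. Form $M_x$, $Y_x$, $h_x$ and $F$ as in \S\ref{metrics}.

\smallskip\noindent{\it Step 1. A uniform estimate.}
Let $h$ be $h_x:M_x\to M$ or $h_x:Y_x\to Y$, lifted to universal covers. For a unit vector $v$ at $q$ and $0<r\le\infty$, let $D^rh(v)$ be the direction at $h(q)$ of the point $h(\exp_q rv)$. For $r=\infty$ this uses the extension of $h$ to the spheres at infinity.

The maps $h^{\pm1}$ are local isometries outside $\{2\le t\le\ell\}$, and there they form a fixed compact family. So they are quasi-isometries with constants independent of $x$ and $M$. The target has $\sec\le-1/4$. By the stability of quasi-geodesics, $h(\exp_q rv)$ lies within a uniform distance of the ray with direction $D^\infty h(v)$, while its distance from $h(q)$ grows linearly in $r$. Hence for each $\delta>0$ there is $R\ge1$, independent of $x$, $v$ and $M$, with
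\begin{equation}\label{morse}
\angle\big(D^rh(v),D^\infty h(v)\big)<\delta\qquad\text{for all } r\ge R .
\end{equation}
If $q$ is at distance more than $R$ from $\{2\le t\le\ell\}$, then $D^rh(v)=v$ for $r\le R$. For such $q$ it follows that
\begin{equation}\label{far}
\angle\big(D^rh(v),v\big)<2\delta\qquad\text{for all } 0<r\le\infty .
\end{equation}

The group $\Homeo(S^d)$ is locally contractible \cite{EK}, and its metric balls about the identity are invariant under conjugation by $O(n)$. By induction over cells we can therefore fix $\delta$, depending only on $n$ and $\dim X$, so that the following holds. A fibrewise homeomorphism of the bundle $X\times SM\to X\times M$ which moves every vector by less than $4\delta$ is fibrewise isotopic to the identity. Take the corresponding $R$, and put $L'=\ell+R+1$ and $L=L'+R+2$.

The harmonic map $M\to M_x$ is joined to $h_x^{-1}$ by a geodesic homotopy, continuous in $x$. So $\Theta\circ F$ is homotopic to the family of sections represented by the fibrewise homeomorphisms $D^\infty h_x:SM_x\to SM$.

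\smallskip\noindent{\it Step 2. A homotopy in the model.}
In the universal cover of $Y_x$, the set $C=\{t\le0\}$ is a half-space or a point, hence convex. Outside $C$, the function $t$ is an increasing function of the distance to $C$, and that distance is convex. Let $v$ be a unit vector at $q$ and let $1\le a<\infty$. Then the ray of $v$ either crosses the level $\max(t(q),0)+a$ exactly once and transversally, or ends at an ideal point of $C$. Let $r(v,a)$ be the crossing time in the first case and $\infty$ in the second. Put $r(v,\infty)=\infty$. This function is continuous with values in $(0,\infty]$. By \eqref{morse},
\[
\beta_x^a(v)=D^{r(v,a)}h_x(v)
\]
is continuous in $x$, $v$ and $a\in[1,\infty]$.

Rays in $Y$ behave in the same way. Moreover $h_x$ preserves each level and is the identity on $C$. So $\beta_x^a:SY_x\to SY$ is bijective on fibres, and is thus a fibrewise homeomorphism.

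Identify the tangent spheres along each $t$-line in $\{|t|\ge L'\}$ by parallel transport. By \eqref{far}, applied with arbitrarily small $\delta$, the maps $\beta_x^a$ tend uniformly to the identity as $|t|\to\infty$. Reparametrize the range $L'\le|t|\le\infty$ as $L'\le|t|\le L'+1$, and extend by the identity over the rest of $M$. This gives a continuous family of fibrewise homeomorphisms $\gamma_x^a:SM_x\to SM$ covering $h_x$.

We claim that $\gamma_x^\infty$ is within $4\delta$ of $D^\infty h_x:SM_x\to SM$. Over $\{|t|\le L'\}$, the map $D^Rh_x$ is the same in $M$ as in $Y$, because the geodesics defining it stay in $\{|t|\le L\}$. There both maps are within $\delta$ of it, by \eqref{morse}. Elsewhere both are within $2\delta$ of the identity, by \eqref{far}. This proves the claim. By the choice of $\delta$, $\Theta\circ F$ is homotopic to the family of sections $[\gamma_x^\infty]$, and therefore to $[\gamma_x^1]$.

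\smallskip\noindent{\it Step 3. Reading off $[\gamma_x^1]$.}
For $t\le1$ the rays defining $\beta_x^1$ stay in $\{t\le2\}$, so $\gamma_x^1$ is the identity there. Thus $[\gamma_x^1]$ is standard outside $N\times[1,L'+1]$. On this set we apply $e_*$.

For $t\ge\ell$, the map $\gamma_x^1$ is the identity near $\partial_t$, because $t$ increases along the corresponding rays. So $e_*[\gamma_x^1]$ is smooth there. For $1\le t\le\ell$, the definition of $\beta^1_x$ gives $e\circ\gamma_x^1=h_x\circ e'$, where $e'$ is the local diffeomorphism that follows a geodesic of $Y_x$ to the level $t+1$. On that level $h_x$ is $\varphi_x^{t-1}$ if $t\le2$, and is a diffeomorphism if $t\ge2$.

Hence $e_*[\gamma_x^1]$ is $\mathrm{sc}(\varphi_x)$ on $N\times[1,2]$ and is smooth on $N\times[2,L'+1]$. It is therefore homotopic to $e_*\sigma_x$ through families of sections smooth at both ends. Now $e_*$ is a fibrewise weak equivalence, and the space of smooth sections is contractible. So $[\gamma_x^1]$ is homotopic to $\sigma_x$ relative to the boundary of $N\times[1,L'+1]$.
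\end{proof}

\subsection{Showing that one finite complex serves infinitely many degrees}

Let $d\ge5$. Recall that $\Top/O$ is an infinite loop space with finite homotopy groups. In degrees at most $6$ the only non-zero one is $\pi_3=\mZ/2$. The map $Z\to\Top/O$ is an isomorphism on $\pi_i$ for $i\le d+1$; see \cite[Essay V, \S5]{KS} and \cite{BL}.

Sullivan's splitting of $G/O$ at the prime $2$ gives a map $G/O\to BSO_{(2)}$ which is a $2$-local isomorphism on $\pi_4$ \cite[Chapter 5]{MM}. Let $\xi$ be the composite $\Top/O\to G/O\to BSO_{(2)}$. We use the same letter for its pull-backs.

\begin{prop}\label{periodic}
For $d\ge5$ and $j\ge1$ there are a finite connected complex $X_j$ and a pointed map $f_j:X_j\to\Omega^jZ$ such that the composite
\[
\pi_{m-j}(X_j)\to\pi_m(Z)\to\pi_m(\Top/O)
\]
is non-zero whenever $m>j$ and either $m=3$, or $m\ge9$ and $m\equiv1,2,3\bmod8$. For $m\equiv1,2\bmod8$ it stays non-zero after composing with $\xi_*$.
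\end{prop}

For $d\ge6$, classes in these periodic degrees were constructed by Crowley, Schick and Steimle \cite{CSS} from an element of order two in $\pi_7(\PL(6)/O(6))$. We follow their use of Adams periodicity. To include $d=5$ we start instead from $\pi_3$.

\begin{lemma}\label{nine}
For $d\ge5$ there is $\theta\in\pi_9(Z)$ with $16\,\theta=0$ and $\xi_*\theta\neq0$.
\end{lemma}

\begin{proof}
Cohomology has coefficients in $\mZ/2$. Let $K=K(\mZ/2,3)$, with fundamental class $\iota$ and finite $7$-skeleton $E$. The map $Z\to K$ is $7$-connected, so $E\subset K$ lifts to $Z$. We shall find $\theta$ in $\pi_9(E)$.

First, $w_4(\xi)=\Sq^1\iota$. Indeed, the map $\pi_4(G/O)\to\pi_4(G/\Top)$ of infinite cyclic groups has cokernel $\mZ/2$. So the pinch map $S^3\cup_2e^4\to S^4$, followed by a generator of $\pi_4(G/O)$, lifts to $\Top/O$. The pull-back of $\xi$ by this lift has $w_4\ne0$, and $\Sq^1\iota$ is the only non-zero class in $H^4(\Top/O)$.

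By Serre's computation, $H^*(K)$ is a polynomial algebra. Its generators of degree at most $10$ are $\iota$ and
\begin{gather*}
x_4=\Sq^1\iota,\qquad x_5=\Sq^2\iota,\qquad x_6=\Sq^2x_4,\\
x_7=\Sq^1x_6,\qquad x_9=\Sq^4x_5,\qquad x_{10}=\Sq^4x_6 .
\end{gather*}
So $H^{10}(K)$ has basis $x_{10},\ \iota x_7,\ x_4x_6,\ \iota^2x_4,\ x_5^2$. On $H^9(K)$ we have
\[
\Sq^1x_9=x_5^2,\quad \Sq^1(\iota x_6)=x_4x_6+\iota x_7,\quad \Sq^1(\iota^3)=\Sq^1(x_4x_5)=\iota^2x_4 .
\]
Also $\Sq^1x_{10}$ is a polynomial generator and $\Sq^1(x_4x_6)=x_4x_7$. Hence the $\Sq^1$-homology vanishes in degree $10$. It follows that $2H_{10}(K;\mZ)=0$. It also follows that the functional on $H^{10}(K)$ which is $1$ on $x_{10}$ and $0$ on decomposables comes from a class $z\in H_{10}(K;\mZ)$. Since $H^8(K)$ consists of decomposables, $z$ annihilates $\Sq^2H^8(K)$.

The space $K/E$ is $7$-connected, so $\pi_{10}(K/E)$ is stable. In the Atiyah--Hirzebruch spectral sequence, the only possible differential on $H_{10}(K/E;\mZ)=H_{10}(K;\mZ)$ is the dual of $\Sq^2$. Thus $z$ is spherical in $K/E$. The three filtration quotients of $\pi_{10}(K/E)$ are killed by $2$, so this group is killed by $8$. By the Blakers--Massey theorem \cite{BM}, the map $\pi_{10}(K,E)\to\pi_{10}(K/E)$ is onto, and its kernel is a quotient of $\pi_8(K,E)\otimes\pi_3(E)$. Therefore $\pi_9(E)\cong\pi_{10}(K,E)$ is killed by $16$, and it has an element $\theta$ with relative Hurewicz image $z$.

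The inclusion of $E$ in $K$ extends to $E'=E\cup_\theta e^{10}$. In $H^*(E')$ we have $x_{10}\ne0$, $x_4x_6=0$ and $H^8=0$. If $\xi_*\theta=0$, then $\xi$ extends over $E'$ with $w_1=w_2=w_3=0$ and $w_4=x_4$. Wu's formulas give $\Sq^2w_4=w_6$, $\Sq^2w_8=w_{10}$ and $\Sq^4w_6=w_4w_6+w_{10}$. Hence $x_{10}=x_4x_6+\Sq^2w_8=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{periodic}]
Write $C^a=S^{a-1}\cup_{16}e^a$. We first need an Adams map on $C^{10}$. Take an element of order $16$ in $\pi_{16}(S^9)=\mZ/240$, and extend it to $\rho:C^{17}\to S^9$. By Hilton's formula,
\[
(16\iota_9)\circ\rho=16\rho+120\,[\iota_9,\iota_9]\circ H(\rho).
\]
This is zero, since the identity of $C^{17}$ has order $16$ and $[\iota_9,\iota_9]$ has order $2$. So $\rho$ has a coextension $A:C^{18}\to C^{10}$. The complex $e$-invariant of the chosen element has order $16$, so $A$ is an isomorphism on complex $K$-theory \cite[\S12]{Ad}. It is then also an isomorphism on $KO$-theory.

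Extend $\theta$ to $\bar\theta:C^{10}\to Z$. Let $A^i:C^{8i+10}\to C^{10}$ be the iterate of $A$, and let $\theta_i\in\pi_{8i+9}(Z)$ be the restriction of $\bar\theta A^i$ to the bottom cell. The exact sequence of the two cells shows that the kernel of $\KO^0(C^{8i+10})\to\KO^0(S^{8i+9})$ is $\eta^2\cdot\KO^2(C^{8i+10})$. These subgroups correspond under the isomorphisms $A^*$. Hence $\xi_*\theta_i\ne0$ for all $i\ge0$. Multiplication by $\eta$ is injective on $\pi_{8i+9}(BSO)$, so $\xi_*(\theta_i\eta)\ne0$ as well.

Suppose $\theta_i\eta^2$ were zero in $\pi_{8i+11}(\Top/O)$. Then $\theta_i\eta$ would extend to a map $\Sigma^{8i+8}\mC P^2\to\Top/O$. The pull-back of $\xi$ by this map is rationally trivial, and $\KO^0(\mC P^2)=\mZ$, so the pull-back is zero. This contradicts $\xi_*(\theta_i\eta)\ne0$.

Choose $i_0$ with $8i_0\ge j$. For $i\ge i_0$, the classes $\theta_i$, $\theta_i\eta$ and $\theta_i\eta^2$ factor through $\bar\theta A^{i_0}$ by maps that are $j$-fold suspensions. So they come from the adjoint map $C^{8i_0+10-j}\to\Omega^jZ$. Let $X_j$ be the wedge of this Moore space with one sphere for each of the finitely many remaining degrees.
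\end{proof}

\subsection{Showing that the classes are non-zero}

For any closed Riemannian $M$, choose a Euclidean bundle $\nu$ and an orthonormal trivialization of $TM\oplus\nu$. Coning and adding the identity of $\nu$ gives a map
\[
\mathrm{st}:\Sect(\cR M)\longrightarrow\mathrm{Map}(M,\Top/O),
\]
which takes the standard section to the constant map.

Suppose a closed submanifold $P^j\subset M$ meets $B\times D^j$ in one disc, which projects diffeomorphically onto $D^j$. Any two frames over a disc agree up to homotopy and a constant orthogonal matrix. So, up to homotopy and translation by such a matrix, the family $\mathrm{st}(\sigma_x)|_P$ is
\begin{equation}\label{collapse}
P\xrightarrow{\ \text{collapse}\ }S^j\xrightarrow{\ f(x)\ }Z\longrightarrow\Top/O .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Use the model $Y=N\times\mR$, with $N$ from Proposition \ref{N}. Given $j$, choose a smooth retraction $N\to Q^{j-1}$. Let $U=B\times D^{j-1}$ be the preimage of a small disc of regular values. If $j\ge2$ then $\dim B<d$, so the stably trivial bundle $TN|_U$ is trivial. If $j=1$ then $U=N$. We use this case only for $n=6$, where $N$ is parallelizable. In every case, the manifold $P^j$ of Section 2 meets $B\times D^j$ in one disc as above.

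For each $n$ we apply Proposition \ref{realize} to finitely many maps $f$, listed below. Let $L$ be the largest of the resulting constants. Take $M_1$ from Proposition \ref{M}, and let $M=M_s$ for any $s$ large enough for Proposition \ref{gt}(iii). By Proposition \ref{gt}(i), $M$ has $\sec\le-1/4$ and contains $s$ copies of $Y_L$.

(i) Use the maps $f_j$ of Proposition \ref{periodic}, with $1\le j\le6$ if $n=6$ and $2\le j\le7$ if $n\ge7$. Every $k\ge1$ has the form $m-j$ with $m$ as in that proposition:
\begin{itemize}
\item for $n=6$, $m=3$ gives $k=1,2$, and $m=8i+9,\,8i+11$ give $8i+3\le k\le8i+10$;
\item for $n\ge7$, $m=3$ gives $k=1$, and $m=8i+9,\,8i+11$ give $8i+2\le k\le8i+9$.
\end{itemize}
Choose $\alpha\in\pi_k(X_j)$ with non-zero image $\bar\alpha\in\pi_m(\Top/O)$. Composing $\Theta$, $\mathrm{st}$ and restriction to $P=P^j$ gives a homomorphism
\[
\pi_k(\Tn(M))\longrightarrow[\Sigma^k(P_+),\Top/O].
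\]
As $\Top/O$ is an $H$-space, its value depends only on the free homotopy class. By Proposition \ref{realize} and \eqref{collapse}, it sends $F_*\alpha$ to the pull-back of (a translate of) $\bar\alpha$ along the collapse $\Sigma^k(P_+)\to S^m$. Since $P$ is stably parallelizable, the collapse has a stable section. Since $\Top/O$ is an infinite loop space, the pull-back is therefore injective. Hence $F_*\alpha\ne0$.

(ii) If $n\ge8$ then $j\le n-1$. Carry out the construction in each of the $s$ collars. The class made in one collar is detected on the corresponding copy of $P^j$, and restricts to zero on the other copies. So $\pi_k(\Tn(M))$ has an abelian quotient containing the sum of $s$ copies of a non-trivial cyclic group. It therefore needs at least $s$ generators.

(iii) Watanabe \cite{Wa} constructed elements of infinite order in $\pi_i(B\Diff_\partial(D^4))$ for $i=2,5,9$. Lin and Xie \cite[Theorem \textup{in the introduction on} $I^{\Top}$]{LX} proved that their images in $\pi_{i+4}(\Top(4)/O(4))$ under the scanning map have infinite order. Scanning factors through $\PL(4)/O(4)$. So for $m=6,9,13$ there is $z\in\pi_m(Z)$ of infinite order which lifts to $\PL(4)/O(4)$. For $2\le j\le5$ and $k=m-j$, let $f:S^k\to\Omega^jZ$ be its adjoint. These $k$ are exactly $1,\dots,11$.

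If $j\le4$, then $TM$ is trivial over $P=P^j$, being stably trivial of rank $5>j$. If $j=5$, let $P$ be a connected double cover of $M$. One exists because $N$ is a retract of $M$, and $TM$ is trivial over it. In a suitable frame, the pull-back of $\sigma_x$ to $P$ is homotopic to $f(x)\circ c$, where $c:P\to S^j$ has degree $1$ or $2$.

Suppose a non-zero multiple $a[F]$ were trivial. Then the composite of $\Sigma^kc$ with $az$ would be null-homotopic. The rational Hurewicz map of the simply connected suspension $\Sigma^kP$ is onto. So there is a map $S^m\to\Sigma^kP$ whose composite with $\Sigma^kc$ has non-zero degree. Then $z$ has finite order, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
First fix a model $Y$ of kind (b). We show that the conclusions hold for every closed orientable $M$ with $\sec\le-1/4$ that contains $Y_L$, once $L$ is large in terms of $Y$. Take $j=n$, so that $B$ is a point and $U$ is a disc.

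For (ii), apply Proposition \ref{realize} to $f_n$. By \eqref{collapse} with $P=M$, the map $\xi\circ\mathrm{st}\circ\Theta$ sends a suitable class $F_*\alpha$ to the pull-back to $M$ of the non-zero element of $\KO^{-k}(S^n)_{(2)}$. For spin $M$ this pull-back is injective, with left inverse the Gysin map. So $F_*\alpha\neq0$.

For (i), we choose $z\in\pi_m(Z)$ of infinite order, with $n<m\le3n-9$, such that $\pi_i(Z)\otimes\mQ=0$ for $i\le m-2$. If $d\ge5$, let $m$ be the first degree in which $Z$ has rational homotopy. Then $m>d+1=n$. Also $m\le3d-6$, because Watanabe proved that $\pi_{2d-6}(B\Diff_\partial(D^d))\cong\pi_{3d-6}(Z)$ is rationally non-zero; see \cite[Theorem 1.1]{BW}. If $d=4$, take the class $z\in\pi_6(Z)$ used above, and recall that $\Top(4)/O(4)\to\Top/O$ is $5$-connected \cite[\S8.7]{FQ}.

The space $Z$ is simply connected, so the rational Hurewicz theorem gives $\omega\in H^m(Z;\mQ)$ with $\langle\omega,z\rangle\neq0$. The base point of $Z$ is fixed by $SO(n)$. The Serre spectral sequence of the pair $(ESO(n)\times_{SO(n)}Z,\,BSO(n))$ has
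\[
E_2^{p,q}=H^p(BSO(n);\widetilde H^q(Z;\mQ)),
\]
which vanishes for $q\le m-2$ and for $p=2$. So $\omega$ extends to a cohomology class of this pair.

Put $k=m-n$ and orient $M$. A map $S^k\to\Sect(\cR M)$ gives a map $S^k\times M\to ESO(n)\times_{SO(n)}Z$, on which we can evaluate $\omega$. The resulting number is a homotopy invariant, and it vanishes for constant families. Apply Proposition \ref{realize} to the adjoint $S^k\to\Omega^nZ$ of $z$. For the multiple $a[F]$ the number is $\pm a\langle\omega,z\rangle$. So $[F]$ has infinite order.

It remains to find a uniform $R(n,b)$. If there is none, there are counterexamples $M_i$ with points $p_i$ at which the injectivity radius tends to infinity. Run the Ricci flow for a short time depending only on $n$ and $b$. This keeps the metrics uniformly bi-Lipschitz and their curvature in $[-2b^2,-1/2]$, and it bounds all derivatives of the curvature uniformly; see \cite{Sh} and \cite[Proposition 2.5]{Ro}. The injectivity radius at $p_i$ is half the length of the shortest essential loop at $p_i$, so it still tends to infinity.

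Rescale so that $\sec\le-1$. A subsequence of $(M_i,p_i)$ then converges smoothly to a model $(Y,o)$ of kind (b), with a possibly larger pinching constant. Let $L$ be the number found above for this $Y$. For large $i$, a cut-off function gives a $C^2$-small change of the metric after which $M_i$ contains $Y_L$ and has $\sec\le-1/4$. All these changes are made through negatively curved metrics. So $M_i$ is not a counterexample, and the theorem follows.
\end{proof}

\begin{thebibliography}{BHW}

\bibitem[Ad]{Ad} J. F. Adams, \emph{On the groups $J(X)$, IV}, Topology 5 (1966), 21--71.

\bibitem[BHW]{BHW} N. Bergeron, F. Haglund and D. T. Wise, \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. London Math. Soc. 83 (2011), 431--448.

\bibitem[BM]{BM} A. L. Blakers and W. S. Massey, \emph{The homotopy groups of a triad, III}, Ann. of Math. 58 (1953), 409--417.

\bibitem[BW]{BW} B. Botvinnik and T. Watanabe, \emph{Families of diffeomorphisms and concordances detected by trivalent graphs}, arXiv:2201.11373.

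\bibitem[BL]{BL} D. Burghelea and R. Lashof, \emph{The homotopy type of the space of diffeomorphisms, I}, Trans. Amer. Math. Soc. 196 (1974), 1--36.

\bibitem[BFJ]{BFJ} M. Bustamante, F. T. Farrell and Y. Jiang, \emph{On negatively curved bundles with hyperbolic fibers outside the Igusa stable range}, arXiv:1711.11404.

\bibitem[CSS]{CSS} D. Crowley, T. Schick and W. Steimle, \emph{Harmonic spinors and metrics of positive curvature via the Gromoll filtration and Toda brackets}, arXiv:1612.04660.

\bibitem[EK]{EK} R. D. Edwards and R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[EL]{EL} J. Eells and L. Lemaire, \emph{Deformations of metrics and associated harmonic maps}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981), 33--45.

\bibitem[FJ]{FJ} F. T. Farrell and L. E. Jones, \emph{Negatively curved manifolds with exotic smooth structures}, J. Amer. Math. Soc. 2 (1989), 899--908.

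\bibitem[FO1]{FO1} F. T. Farrell and P. Ontaneda, \emph{The Teichm\"uller space of pinched negatively curved metrics on a hyperbolic manifold is not contractible}, Ann. of Math. 170 (2009), 45--65.

\bibitem[FO2]{FO2} F. T. Farrell and P. Ontaneda, \emph{Teichm\"uller spaces and negatively curved fiber bundles}, Geom. Funct. Anal. 20 (2010), 1397--1430.

\bibitem[FS]{FS} F. T. Farrell and G. Sorcar, \emph{Teichm\"uller space of negatively curved metrics on complex hyperbolic manifolds is not contractible}, Sci. China Math. 60 (2017), 569--580.

\bibitem[FQ]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[GT]{GT} M. Gromov and W. Thurston, \emph{Pinching constants for hyperbolic manifolds}, Invent. Math. 89 (1987), 1--12.

\bibitem[HW]{HW} F. Haglund and D. T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. 17 (2008), 1551--1620.

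\bibitem[Ha]{Ha} A. Hatcher, \emph{A proof of the Smale conjecture, $\Diff(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983), 553--607.

\bibitem[KS]{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, 1977.

\bibitem[Ki]{Ki} J. M. Kister, \emph{Microbundles are fibre bundles}, Ann. of Math. 80 (1964), 190--199.

\bibitem[LX]{LX} J. Lin and Y. Xie, \emph{Configuration space integrals and formal smooth structures}, arXiv:2310.14156.

\bibitem[MM]{MM} I. Madsen and R. J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, 1979.

\bibitem[On]{On} P. Ontaneda, \emph{Hyperbolic manifolds with negatively curved exotic triangulations in dimension six}, J. Differential Geom. 40 (1994), 7--22.

\bibitem[Ro]{Ro} X. Rong, \emph{On the fundamental groups of manifolds of positive sectional curvature}, Ann. of Math. 143 (1996), 397--411.

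\bibitem[Sh]{Sh} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\bibitem[So]{So} G. Sorcar, \emph{Teichm\"uller space of negatively curved metrics on Gromov--Thurston manifolds is not contractible}, J. Topol. Anal. 6 (2014), 541--555; arXiv:1311.5658.

\bibitem[Su]{Su} D. Sullivan, \emph{Hyperbolic geometry and homeomorphisms}, in Geometric Topology (Athens, Ga., 1977), Academic Press, 1979, 543--555.

\bibitem[Wan]{Wang} H.-C. Wang, \emph{Topics on totally discontinuous groups}, in Symmetric Spaces, Dekker, 1972, 459--487.

\bibitem[Wat]{Wa} T. Watanabe, \emph{Some exotic nontrivial elements of the rational homotopy groups of $\Diff(S^4)$}, arXiv:1812.02448.

\end{thebibliography}

\end{document}
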